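\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\DiffS}{\mathrm{Diff}(\mathbb{S}^{1})}
\newcommand{\VectS}{\mathrm{Vect}(\mathbb{S}^{1})}
\newcommand{\VectSstar}{\mathrm{Vect}^{*}(\mathbb{S}^{1})}
\newcommand{\CS}{\mathrm{C}^{\infty}(\mathbb{S}^{1})}
\newcommand{\Cc}{\mathrm{C}^{\infty}_{c}}
\newcommand{\OO}{\mathcal{O}}
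\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[First integrals of invariant metrics]{First integrals and non-integrability of invariant metrics on the diffeomorphism group of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for the $H^k$ metric on the diffeomorphism group of the circle with $k\ge 2$, every first integral of the Euler equation which is analytic at the origin is there a function of the momentum and the energy. The same is true for every differential inertia operator with constant coefficients of order at least four. We also find all inertia operators, local or not, whose Euler equation is bi-Hamiltonian for a modified Lie-Poisson structure.
\end{abstract}

\maketitle

\section{Introduction}

When the configuration space of a mechanical system is a Lie group and its kinetic energy is invariant under right translations, the equation of geodesics reduces to a quadratic equation on the dual of the Lie algebra, the Euler equation \cite{Arn66}. For the group $\DiffS$ of orientation-preserving diffeomorphisms of the circle, the kinetic energy is given by an inertia operator $A$, and the Euler equation reads, up to the direction of time,
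\begin{equation}\label{equ:Euler}
    m_t = X_A(m) = 2mu_x+um_x, \qquad m=Au .
\end{equation}
The $H^k$ metric corresponds to $A_k=1-D^2+\dots+(-1)^kD^{2k}$, where $D=\partial_x$ \cite{CK03}. If $A$ commutes with rotations, then \eqref{equ:Euler} preserves the momentum and the energy,
\begin{equation*}
    \mu(m)=\int_{\Circle}m\,dx, \qquad h(m)=\frac12\int_{\Circle}mu\,dx .
\end{equation*}
For $k=0$ and $k=1$ one obtains the inviscid Burgers equation and the Camassa-Holm equation \cite{CH93,FF81}. In these two cases a second Hamiltonian structure generates infinitely many further first integrals, which are polynomial in $m$.

Constantin and Kolev \cite{CK06} proved that for $k\ge2$ no modified Lie-Poisson structure provides such a second structure. Their theorem was carried over to the Virasoro group in \cite{CKL06}. Kolev \cite{Kol07} extended it to all differential operators $A$ with constant coefficients, among which only $a+bD^2$ survives, and asked what happens beyond that class and which structures can occur. These results exclude one way of producing first integrals, but they do not exclude the integrals themselves. For $A=(1-D^2)(4-D^2)$, Holm and Hone \cite{HH03} gave further evidence of non-integrability: the Painlev\'e test fails, and there is no Lax pair of a prescribed form. On the other hand, in numerical experiments the particle-like solutions of such equations scatter like solitons \cite{FH01,HH03}.

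In this paper we determine the first integrals. We prove that if $A$ is a differential operator with constant coefficients of order at least four, in particular if $A=A_k$ with $k\ge2$, then \emph{every continuous polynomial on $\CS$ preserved by \eqref{equ:Euler} is a polynomial in $\mu$ and $h$} (Theorem~\ref{thm:integrals}). The degree is arbitrary, and the integral is not assumed to be local, to be invariant under rotations, or to have a smooth gradient. It follows that every first integral analytic at $m=0$ is there a function of $\mu$ and $h$. Before this, we answer Kolev's questions: among \emph{all} inertia operators, those for which $X_A$ is bi-Hamiltonian for a modified Lie-Poisson structure are exactly the operators $a+bD^2+c\mu$, up to a change of variable on the circle (Theorem~\ref{thm:bihamiltonian}).

\section{Preliminaries}

In this section we fix the notation, which follows \cite{CK06}, and collect a few known facts.

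Let $\Circle=\R/2\pi\Z$. We identify with $\CS$ both the Lie algebra $\VectS$, with bracket $[u,v]=uv'-u'v$, and its regular dual $\VectSstar$, the pairing being $\pair{m}{u}=\int mu\,dx$. For a smooth function $f$ on $\VectSstar$, we write $\delta f(m)$ for the distribution $df(m)$. The function $f$ is \emph{regular} if $\delta f$ is a smooth map into $\CS$.

\begin{definition}
An \emph{inertia operator} is a continuous linear isomorphism $A$ of $\CS$ which is symmetric for the pairing. We do not require positivity.
\end{definition}

Throughout, $u$ stands for $A^{-1}m$. An integration by parts gives
\begin{equation}\label{equ:weak}
    \pair{X_A(m)}{v}=-\pair{m}{[u,v]} .
\end{equation}

A \emph{differential cocycle} is a skew-symmetric differential operator $K$ such that
\begin{equation}\label{equ:cocycle}
    \pair{[u,v]}{Kw}+\pair{[v,w]}{Ku}+\pair{[w,u]}{Kv}=0 .
\end{equation}
By the theorem of Gelfand and Fuks \cite{GF68} (see \cite[Section 3]{CK06}), these are the operators
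\begin{equation}\label{equ:K}
    K=m_0D+Dm_0+\beta D^3,\qquad m_0\in\CS,\quad \beta\in\R .
\end{equation}
Adding $K$ to the Lie-Poisson operator $mD+Dm$ produces a \emph{modified Lie-Poisson structure}. One always has $X_A=(mD+Dm)\,\delta h$. As in \cite{CK06,Kol07}, we call $X_A$ \emph{bi-Hamiltonian} for this structure if it is also Hamiltonian for $K$, that is, if $X_A=K\delta f$ with $f$ regular. In that case
\begin{equation}\label{equ:criterion}
    dX_A(m)\circ K=K\circ d\delta f(m)\circ K \quad\text{is symmetric for every } m .
\end{equation}
This is the criterion used in \cite{CK06}.

\begin{example}\label{exa:cubic}
Let $A=a+bD^2+c\mu$, where $\mu(u)=\int u\,dx$ is viewed as a constant function. This is an inertia operator when $a+2\pi c\ne0$ and $a\ne bn^2$ for all integers $n\ge1$. Put
\begin{equation*}
    f(m)=\int_{\Circle}\Big(\frac a2\,u^3-\frac b2\,uu'^2+c\,\mu(u)\,u^2\Big)dx .
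\end{equation*}
Since $A\,\delta f$ is the gradient of $f$ with respect to $u$, we have
\begin{equation*}
    DA\,\delta f=D\Big(\frac{3a}2u^2+\frac b2u'^2+buu''+2c\,\mu(u)u\Big)=X_A(m).
\end{equation*}
Thus $X_A$ is Hamiltonian for $DA=aD+bD^3$. Besides the Burgers and Camassa-Holm equations, this family contains the equation of Khesin, Lenells and Misio{\l}ek \cite{KLM08}.
\end{example}

A \emph{polynomial map} between vector spaces is a finite sum of restrictions of multilinear maps to the diagonal. By the Schwartz kernel theorem, a continuous homogeneous polynomial of degree $d$ on $\CS$ has the form $F(m)=\pair{f}{m^{\otimes d}}$ for a unique symmetric distribution $f$ on $(\Circle)^d$, its \emph{kernel}. The kernel is a bounded function if and only if $F$ is continuous for the $L^1$ norm.

\begin{definition}
A smooth function $F$ on an open subset of $\VectSstar$ is a \emph{first integral} of a vector field $X$ if $dF(m)X(m)=0$ for all $m$ in that set.
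\end{definition}

We shall need the following form of the Dedekind-Mertens lemma (cf.\ \cite{Nor59}). Here and below, a product of vector spaces of functions or operators means the linear span of the products.

\begin{lemma}\label{lem:content}
Let $\xi(\tau)$ be a polynomial of degree at most $s$ in $\tau\in\CC$ with coefficients in a vector space, and let $p(\tau)$ be a polynomial whose coefficients are commuting endomorphisms of that space. Let $\mathcal P$ and $Y$ be the spans of the values of $p$ and of $p\xi$. Then $p(0)^{s+1}\xi(\tau)\in\mathcal P^sY$ for all $\tau$.
\end{lemma}

\begin{proof}
The coefficients of a polynomial span the same space as its values. The identity $p_0\xi_j=(p\xi)_j-\sum_{l\ge1}p_l\xi_{j-l}$ between coefficients gives $p_0^{j+1}\xi_j\in\mathcal P^jY$ by induction on $j$.
\end{proof}

\section{Inertia operators and modified Lie-Poisson structures}

A diffeomorphism $\psi\in\DiffS$ acts on $\VectS$ by the automorphism $\psi^*v=(v\circ\psi)/\psi'$. We say that two pairs $(A,K)$ and $(\tilde A,\tilde K)$ are \emph{equivalent} if, for some $\psi$ and all $v,w$,
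\begin{equation*}
    \pair{Av}{w}=\langle\tilde A\psi^*v,\psi^*w\rangle,\qquad
    \pair{Kv}{w}=\langle\tilde K\psi^*v,\psi^*w\rangle .
\end{equation*}
Such a change of variable preserves inertia operators, differential cocycles, and the property that $X_A$ is Hamiltonian for $K$. We write $\ad_\zeta v=[\zeta,v]$.

\begin{lemma}\label{lem:nozero}
Let $A$ be an inertia operator and let $\zeta\in\VectS$ be nonzero. If $K=A\circ\ad_\zeta$ is a differential cocycle, then $\zeta$ vanishes nowhere.
\end{lemma}

\begin{proof}
We have $K\neq0$ and $K\zeta=0$. Write $K$ as in \eqref{equ:K} and suppose that $\zeta(x_0)=0$.

If $\beta=0$, then $vKv=(m_0v^2)'$ for all $v$. Hence $m_0\zeta^2$ is constant, and therefore zero, so that $\zeta$ vanishes on a short arc where $m_0$ has no zero. A nonzero $v$ supported in this arc satisfies $Kv=A[\zeta,v]=0$. Then $m_0v^2$ is constant, which is absurd.

If $\beta\ne0$, then $K$ is elliptic and skew-symmetric, so $\ker K$ has finite dimension and the range of $K$ is $(\ker K)^\perp$. The range of $\ad_\zeta$ is therefore $(A\ker K)^\perp$, and every distribution which annihilates it is a smooth function. But $g=[\zeta,v]$ satisfies $g=-\zeta'v$ and $g'=-\zeta''v$ at $x_0$, so this range is annihilated by
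\begin{equation*}
    g\mapsto \zeta'(x_0)g'(x_0)-\zeta''(x_0)g(x_0).
\end{equation*}
Hence $\zeta'(x_0)=\zeta''(x_0)=0$. As $\zeta$ solves the third order equation $K\zeta=0$, we get $\zeta=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:bihamiltonian}
Let $A$ be any inertia operator and $K$ a differential cocycle. Then $X_A$ is Hamiltonian for $K$ if and only if $(A,K)$ is equivalent to a pair
\begin{equation}\label{equ:normalform}
    \big(a+bD^2+c\mu,\ \kappa(aD+bD^3)\big),\qquad a,b,c,\kappa\in\R,\quad\kappa\ne0 .
\end{equation}
If this holds and $A$ commutes with rotations, then $(A,K)$ is itself of the form \eqref{equ:normalform}.
\end{theorem}

\begin{proof}
Sufficiency is Example~\ref{exa:cubic}. Conversely, let $X_A$ be Hamiltonian for $K$. Since $uX_A(m)=(mu^2)'$, the choice $u=\sin x$ shows that $X_A\ne0$, so $K\ne0$. Put $T=A^{-1}K$. By \eqref{equ:weak}, condition \eqref{equ:criterion} reads
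\begin{equation*}
    \pair{Kv}{[u,w]}+\pair{m}{[Tv,w]}=\pair{Kw}{[u,v]}+\pair{m}{[Tw,v]} .
\end{equation*}
On the other hand, \eqref{equ:cocycle} gives
\begin{equation*}
    \pair{Kw}{[u,v]}-\pair{Kv}{[u,w]}=\pair{K[v,w]}{u}=\pair{m}{T[v,w]} .
\end{equation*}
Therefore $T[v,w]=[Tv,w]+[v,Tw]$. By a theorem of Takens \cite{Tak73}, every derivation of the Lie algebra of smooth vector fields on a manifold is inner. Thus $K=A\circ\ad_\zeta$ for some $\zeta$, which has no zero by Lemma~\ref{lem:nozero}.

After a change of variable, $\zeta$ is a constant $\kappa\ne0$ and $K=\kappa AD$. Then $K1=0$, so $m_0$ is constant and $K=\kappa(aD+bD^3)$ for some $a,b$. The symmetric operator $A-a-bD^2$ vanishes on the functions of mean zero, and hence equals $c\mu$ for some $c$.

Finally, the fields $\zeta$ for which $A\circ\ad_\zeta$ is a differential cocycle form a vector space. By Lemma~\ref{lem:nozero}, evaluation at a point is injective on it, so it is a line. If $A$ commutes with rotations, this real line is invariant under rotations and so consists of constants. No change of variable is then needed.
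\end{proof}

\begin{example}
For real $s$, the fractional Sobolev operator $(1-D^2)^s$ gives a bi-Hamiltonian field only if $(1+n^2)^s=a-bn^2$ for all $n\ge1$. This forces $s\in\{0,1\}$, because otherwise $(1+t)^s$ is strictly convex or strictly concave in $t$.
\end{example}

\section{First integrals on \texorpdfstring{$\VectSstar$}{Vect*(S1)}}

In this section $A=\sigma(D)$, where $\sigma$ is a real even polynomial of degree $2k\ge4$ with no root in $i\Z$. All functions are complex valued, and the pairing and all polynomials are extended complex multilinearly.

An \emph{exponential polynomial} is a linear combination of monomials $x^je^{\lambda x}$ or, in several variables, of products of such monomials. Let
\begin{equation*}
    V=\{v\in \mathrm C^\infty(\R):\ \sigma(D)v=0\}.
\end{equation*}
This is a $2k$-dimensional space of exponential polynomials on which $D$ is bijective. It contains a pair $e^{\pm\lambda_0x}$ with $\lambda_0\neq0$. We have $u=G*m$, where the Green function $G$ is even, of class $\mathrm C^2$, and agrees on $(0,2\pi)$ with a nonzero element of $V$. We put $G_y=G(\cdot-y)$.

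Arcs are open unless otherwise stated, and are identified with intervals of $\R$. If $m$ vanishes on an arc $I$, then $u|_I$ is an element of $V$. We call $\Omega\subset\Circle$ \emph{admissible} if it is the complement of a finite nonempty union of disjoint closed arcs. Its components are denoted by $\Omega_j$, and $\mu_j(m)=\int_{\Omega_j}m\,dx$.

\begin{lemma}\label{lem:free}
If $\Omega$ is the complement of the disjoint closed arcs $\bar I_1,\dots,\bar I_q$, then
\begin{equation*}
    m\mapsto\big(u|_{I_1},\dots,u|_{I_q},\,\mu_1(m),\dots,\mu_q(m),\,h(m)\big)
\end{equation*}
maps $\Cc(\Omega)$ onto $V^q\times\CC^q\times\CC$.
\end{lemma}

\begin{proof}
Choose $u\in\CS$ equal near each $\bar I_i$ to the prescribed element of $V$, so that $m=Au\in\Cc(\Omega)$. Adding $\chi\in\Cc(\Omega_j)$ to $u$ changes $\mu_j$ by $\sigma(0)\int\chi$, and this adjusts the $\mu_j$. Then add $\tau\chi$, where $\chi\in\Cc(\Omega_1)$ has mean zero and oscillates fast enough that $\pair{A\chi}{\chi}\ne0$. Only $h$ changes, and it is a polynomial of degree two in $\tau\in\CC$.
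\end{proof}

For a function $v$ and a number $w$, let $L^w_v=vD-wv'$. We write $L_v^w[z]$ when this operator acts on the variable $z$. Note that $L^1_v\xi=[v,\xi]$.

Our aim is to reduce the search for first integrals to the following equation. Either let $q\ge1$, let $J_1,\dots,J_q$ be arcs with disjoint closures and let $\Omega$ be the complement of these closures, or let $q=0$ and let $\Omega$ be the complement of one closed arc. Put $J=J_1\times\dots\times J_q$, and let $\Omega^{(s)}$ be the set of $s$-tuples of distinct points of $\Omega$, where $s\ge0$. Given weights $w_1,\dots,w_q>0$, we consider distributions $\varphi(x;y)$ on $J\times\Omega^{(s)}$, symmetric in $y$, such that
\begin{equation}\label{equ:main}
    \sum_{j=0}^{s}\Big(\sum_{i=1}^qL^{w_i}_{G_{y_j}}[x_i]+\sum_{l\ne j}L^1_{G_{y_j}}[y_l]\Big)\varphi(x;\hat y_j)=0
    \quad\text{on } J\times\Omega^{(s+1)} .
\end{equation}
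Here $\hat y_j$ is $(y_0,\dots,y_s)$ with $y_j$ omitted. We call $y_j$ the \emph{source} of the term of index $j$. This term depends on $y_j$ only through $G$, so it is annihilated by $\sigma(\partial_{y_j})$.

The case $q=0$ will describe the kernel of a first integral away from the diagonals, and the case $q\geq1$ the part of the kernel carried by the diagonals. The connected components of $J\times\Omega^{(s)}$ will be called \emph{chambers}. They are bounded, convex, and finite in number. We show first that $\varphi$ is an exponential polynomial on each chamber, and then solve \eqref{equ:main} by comparing exponents.

\medskip

The first step rests on an algebraic lemma. Let $B\subset\R^r$ be open and convex, with coordinates $z_1,\dots,z_r$, and let $D_i=\partial_{z_i}$. A distribution is \emph{negligible} if it is annihilated by $Q(D_1)\cdots Q(D_r)$ for some nonzero polynomial $Q$. Negligible distributions form a vector space stable under differentiation. It is also stable under multiplication by exponential polynomials, because the operator $Q(D-\lambda)^{j+1}\circ x^je^{\lambda x}$ is divisible on the right by $Q(D)$.

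Let $\WW$ be the quotient of $\mathcal D'(B)$ by the negligible distributions. A nonzero differential operator with constant coefficients maps $\mathcal D'(B)$ onto itself, since $B$ is convex \cite[Chapter X]{Hor83}. Hence $Q(D_i)$ is bijective on $\WW$ for $Q\ne0$, and $\rho(D_i)$ acts on $\WW$ for every rational function $\rho$.

\begin{lemma}\label{lem:algebraic}
Let $E$ be a complex vector space and $(u_1,\dots,u_r):E\to V^r$ a linear surjection. Let $U\subset\WW$ be a finite dimensional space, spanned by the values of a family of polynomial maps $\xi:E\to U$ of degree at most $s$. Suppose that, for some numbers $w_i$,
\begin{equation}\label{equ:stable}
    \sum_{i=1}^rL^{w_i}_{u_i(m)}[z_i]\,\xi(m)\in U
\end{equation}
for all $m\in E$ and all $\xi$ in the family. Then $U=0$.
\end{lemma}

\begin{proof}
Let $\OO_n$ be the space of operators $\rho(D)$, with $\rho$ rational of degree at most $n$ at infinity. Then $\OO_0$ is a local ring with maximal ideal $\OO_{-1}$, and $\OO_n=\OO_0D^n$. The space $V^n$ of products of $n$ elements of $V$ has finite dimension and is stable under $D$; in this proof $V^n$ always has this meaning, and $V^0=\CC$. For a polynomial $p$ we have
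\begin{equation*}
    \rho(D)\circ p(x)e^{\lambda x}=\sum_{l\ge0}\frac1{l!}\,p^{(l)}(x)e^{\lambda x}\rho^{(l)}(D+\lambda),
\end{equation*}
and there is a similar formula for the product in the opposite order. Hence $\OO_jV^n=V^n\OO_j$, and commutators between $\OO_j$ and $V^n$ lie in $\OO_{j-1}V^n$. So $\BB_n=\OO_nV^n$ is a finitely generated left $\OO_0$-module, $\BB_n\BB_{n'}=\BB_{n+n'}$, and
\begin{equation}\label{equ:power}
    L_v^w\in\BB_1,\qquad (L^w_v)^n-D^n\circ v^n\in\OO_{n-1}V^n\qquad(v\in V).
\end{equation}
Write $\BB_n[z_i]$ for these operators acting on $z_i$. Operators in different variables commute. Put
\begin{equation*}
    U_n=\sum_{n_1+\dots+n_r\le n}\BB_{n_1}[z_1]\cdots\BB_{n_r}[z_r]\,U .
\end{equation*}
We claim that this increasing sequence is stationary.

Fix $i$, and let $n=s+1$ and $N=n^2$. Given $m$, choose $m_0$ with $u_i(m_0)=u_i(m)$ and $u_l(m_0)=0$ for $l\ne i$. Along the line $m_0+\tau(m-m_0)$, the operator in \eqref{equ:stable} is $S_i+\tau\sum_{l\ne i}S_l$, where the operators $S_l=L^{w_l}_{u_l(m)}[z_l]$ commute. Lemma~\ref{lem:content} gives $S_i^n\xi(m)\in U_{n-1}$. In the rest of this paragraph all operators act on $z_i$. If $Y$ is the span of all the elements $u_i(m)^n\xi(m)$, then \eqref{equ:power} yields
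\begin{equation*}
    D^nY\subset U_{n-1}+\OO_{n-1}V^nU .
\end{equation*}
Now apply Lemma~\ref{lem:content} on an arbitrary line of $E$, with $p$ the multiplication by $u_i(m)^n$. We get $v^NU\subset V^{N-n}Y$ for all $v\in V$, and by polarization $V^NU\subset V^{N-n}Y$. Therefore
\begin{equation*}
    \BB_NU\subset\BB_{N-n}D^nY\subset U_{N-1}+\OO_{-1}\BB_NU .
\end{equation*}
Nakayama's lemma, applied to the finitely generated $\OO_0$-module $(\BB_NU+U_{N-1})/U_{N-1}$, shows that $\BB_N[z_i]U\subset U_{N-1}$.

If $n_1+\dots+n_r>r(N-1)$, then some $n_i$ is at least $N$. Thus $U_j=U_{j-1}$ for $j>r(N-1)$, as claimed.

It follows that $U_\infty=\bigcup U_j$ is finitely generated over the commutative ring generated by $\OO_0[z_1],\dots,\OO_0[z_r]$. It is stable under $e^{\pm\lambda_0z_i}\in\BB_1[z_i]$. It is also stable under $D_1$, which lies in $\BB_2[z_1]$ because $1\in V^2$. By the Cayley-Hamilton theorem, $D_1$ satisfies on $U_\infty$ a monic equation with coefficients in that ring. Clearing denominators, we find a polynomial $Q(D_1,\dots,D_r)$ which annihilates $U_\infty$. It is nonzero, since the coefficients of the monic equation have degree at most zero in $D_1$.

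Choose such a nonzero $Q$ of least total degree. Conjugating by $e^{\lambda_0z_i}$, we see that the polynomial obtained from $Q$ by replacing $D_i$ with $D_i+\lambda_0$ also annihilates $U_\infty$. Its difference with $Q$ has lower degree, and so is zero. Hence $Q$ is constant and $U_\infty=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
For each solution $\varphi$ of \eqref{equ:main} there is a nonzero polynomial $P$ such that $P(\partial_z)\varphi=0$ for each of the $q+s$ variables $z$. In particular, $\varphi$ is an exponential polynomial on each chamber, and is bounded.
\end{proposition}

\begin{proof}
We prove by descending induction on $r\ge1$ that there is a polynomial $P\ne0$ such that $\prod_{z\in R}P(\partial_z)\varphi=0$ for every set $R$ of $r$ variables. For $r=q+s+1$ there is nothing to prove. Assume that $P$ has this property for $r+1$.

Fix a set $R$ of $r$ variables and rename them $z=(z_1,\dots,z_r)$. Call the remaining variables $x'$ (those among the $x_i$) and $y=(y_1,\dots,y_t)$. Let $B$ be a chamber for the variables $z$ alone. Since there are finitely many choices of $R$ and $B$, it suffices to show that $\varphi$ is negligible with respect to $z$ on the set where $z\in B$.

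Put $P_R=P(D_1)\cdots P(D_r)$. Each chamber $C$ lying over $B$ projects onto $B$ with convex fibres, and $P_R\varphi$ is annihilated by $P(\partial)$ in each remaining variable. Hence
\begin{equation*}
    P_R\varphi=\sum_\beta\psi_{C,\beta}(z)\,e_\beta(x',y)\quad\text{on } C,
\end{equation*}
with $\psi_{C,\beta}\in\mathcal D'(B)$ and finitely many linearly independent exponential polynomials $e_\beta$. (If no variable remains, there is a single term, with $e_\beta=1$.) Solve $P_R\theta_{C,\beta}=\psi_{C,\beta}$ on $B$ and put $\tilde\varphi=\sum_\beta\theta_{C,\beta}e_\beta$ on $C$. Then $\varphi-\tilde\varphi$ is negligible. Let $U\subset\WW$ be spanned by the classes of all the $\theta_{C,\beta}$. We have to show that $U=0$.

Choose a box $I_1\times\dots\times I_r\subset B$ as follows. If $z_i$ is one of the variables $x_l$, take $I_i=J_l$. For the other $z_i$, take arcs with disjoint closures contained in $\Omega$. Let $\Omega'=\Omega\setminus\bigcup\bar I_i$. The chambers over $B$ correspond bijectively to those of $\Omega'^{(t)}$. For $y\in\Omega'^{(t)}$, let $\bar\varphi(x';y)\in U$ be the class of $\sum_\beta\theta_{C,\beta}\,e_\beta(x',y)$, where $C$ corresponds to the chamber of $y$. The values of $\bar\varphi$ span $U$. Moreover $\bar\varphi$ is symmetric in $y$, because $P_R\varphi$ is symmetric and $P_R$ is injective on $\WW$. A symmetric kernel is determined by its polynomial, so $U$ is also spanned by the values of the maps
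\begin{equation*}
    \xi_{x'}(m)=\int\bar\varphi(x';y)\,m(y_1)\cdots m(y_t)\,dy,\qquad m\in E=\Cc(\Omega').
\end{equation*}

Now write \eqref{equ:main} in the variables $z,x',y_0,\dots,y_t$, on a chamber over $B$. The terms whose source is one of the $z_i$ are negligible. In the other terms the coefficients are exponential polynomials, so their sum stays negligible when $\varphi$ is replaced by $\tilde\varphi$. After this replacement the sum is a finite combination of independent exponential polynomials in $(x',y_0,\dots,y_t)$ with coefficients in $\mathcal D'(B)$, and each of these coefficients must be negligible. We thus obtain an identity in $\WW$ for each value of $(x',y_0,\dots,y_t)$. In it, the operators acting on $x'$ or on some $y_l$ do not involve $z$, and they contribute elements of $U$. Hence, for $(y_0,\dots,y_t)\in\Omega'^{(t+1)}$,
\begin{equation*}
    \sum_{j=0}^t\sum_{i=1}^rL^{w'_i}_{v_{ij}}[z_i]\,\bar\varphi(x';\hat y_j)\in U,
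\end{equation*}
where $v_{ij}=G_{y_j}|_{I_i}\in V$ and $w_i'$ is the weight carried by $z_i$ in \eqref{equ:main}. Multiplying by $m(y_0)\cdots m(y_t)$ and integrating, we get \eqref{equ:stable} for the family $\xi_{x'}$, with $u_i(m)=u|_{I_i}$. Lemmas~\ref{lem:free} and~\ref{lem:algebraic} give $U=0$.
\end{proof}

We turn to the second step. Given $P$, fix a real linear form $\ell:\CC\to\R$ which is injective on the finite set formed by $0$ and the roots of $\sigma P$. The sign of $\ell$ on the exponents splits $V$ as $V_+\oplus V_-$, and we write $v=v_++v_-$ accordingly. Since $\sigma$ is even and $\sigma(0)\neq0$,
\begin{equation}\label{equ:dimension}
    \dim V_+=\dim V_-=k\ge2 .
\end{equation}

\begin{lemma}\label{lem:growth}
Let $u:E\to V$ be a linear surjection, and let $U\subset\ker P(D)$ be spanned by the values of a family of polynomial maps $\xi:E\to U$. If $[u(m),\xi(m)]\in U+V$ for all $m$ and $\xi$, then
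\begin{equation*}
    \xi(m)'\in V\quad\text{and}\quad \xi(m)'_\pm\wedge u(m)'_\pm=0 .
\end{equation*}
\end{lemma}

\begin{proof}
Order the monomials $x^je^{\lambda x}$ occurring in $U+V$ lexicographically by $(\ell(\lambda),j)$. Suppose that two elements of $U+V$ have distinct leading monomials $x^je^{\lambda x}$ and $x^le^{\nu x}$. Then their bracket contains $x^{j+l}e^{(\lambda+\nu)x}$ if $\nu\ne\lambda$, and $x^{j+l-1}e^{2\lambda x}$ if $\nu=\lambda$.

Let $\omega=x^je^{\lambda x}$ be the largest monomial of $V$, so that $\ell(\lambda)>0$. Suppose that the largest monomial $x^le^{\nu x}$ occurring in $U$ exceeds $\omega$. A product of nonzero polynomials is nonzero, so we can choose $\xi$ and $m$ such that it occurs in $\xi(m)$ while $\omega$ occurs in $u(m)$. The bracket then contains the exponent $\lambda+\nu$, which is too large for $U+V$. Hence $\omega$ is the largest monomial of $U+V$.

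Let $m$ be such that $\omega$ occurs in $u=u(m)$, and choose $c$ such that it does not occur in $\eta=\xi(m)-cu$. If $\eta\neq0$, let $x^le^{\nu x}$ be its leading monomial. Since $[u,\eta]\in U+V$, we have $\ell(\nu)\le0$, and $l=0$ if $\nu=0$. So $\xi(m)-cu$ is the sum of a constant and of terms on whose exponents $\ell$ is negative. The same argument applies to $-\ell$. Thus, for $m$ outside two hyperplanes, $\xi(m)$ is a linear combination of $u_+$, $u_-$ and $1$. The conclusion consists of polynomial identities, so it holds for all $m$.
\end{proof}

\begin{definition}
Let $\Omega$ be admissible. A homogeneous polynomial $\Phi$ on $\Cc(\Omega)$ with bounded kernel is \emph{aligned} if, for every arc $I$ with $\bar I\subset\Omega$ and every $m\in\Cc(\Omega\setminus\bar I)$, the distribution $\eta=(\delta\Phi(m))'|_I$ belongs to $V$ and satisfies $\eta_\pm\wedge(u|_I)'_\pm=0$.
\end{definition}

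The next lemma is the place where $k\ge2$ is used.

\begin{lemma}\label{lem:aligned}
An aligned polynomial is a polynomial in $h$ and the $\mu_j$.
\end{lemma}

\begin{proof}
Let $s$ be the degree of $\Phi$. Suppose first that $\eta=0$ for all $I$ and $m$. Then the kernel is locally constant on $\Omega^{(s)}$. Being symmetric, it depends only on the number of points in each $\Omega_j$, so $\Phi$ is a polynomial in the $\mu_j$. This covers $s\le1$, for then $\eta$ does not depend on $m$, and it vanishes by \eqref{equ:dimension} and Lemma~\ref{lem:free}. We now let $s\ge2$ and argue by induction.

Fix $I$, and let $\eta_a(m)$ and $v_a(m)$ be the coordinates of $\eta_+$ and $(u|_I)'_+$ in a basis of $V_+$. The $v_a$ are independent linear forms, there are at least two of them, and $\eta_av_b=\eta_bv_a$. Hence $\eta_1$ vanishes on $\ker v_1$. If $v_1(n)=1$, the formula
\begin{equation*}
    c_+^I(m)=\int_0^1d\eta_1\big(m-\tau v_1(m)n\big)\,n\;d\tau
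\end{equation*}
defines an $L^1$-continuous polynomial of degree $s-2$ with $\eta_1=c^I_+v_1$. Then $\eta_a=c_+^Iv_a$ for all $a$. Doing the same in $V_-$, we obtain
\begin{equation}\label{equ:cpm}
    (\delta\Phi(m))'=c^I_+(m)\,u'_++c^I_-(m)\,u'_-\quad\text{on } I .
\end{equation}

Let $I$ and $I'$ have disjoint closures in $\Omega$, and let $m$ be supported away from both. For $x\in I$ and $y\in I'$ we have $G(x-y)=g(x-y)$, where $g\in V$ is a translate of $G|_{(0,2\pi)}$. The latter function is symmetric about $\pi$, and a reflection exchanges $V_+$ and $V_-$. Hence both functions $\Gamma_\pm(x,y)=-g''_\pm(x-y)\in V_\pm\otimes V_\mp$ are nonzero. Differentiate \eqref{equ:cpm} in a direction supported in $I'$, and do the same with $I$ and $I'$ exchanged. The symmetry of $d^2\Phi(m)$ gives, on $I\times I'$,
\begin{equation}\label{equ:closed}
    \sum_\pm\big(c^I_\pm-c^{I'}_\mp\big)\Gamma_\pm(x,y)
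    =\sum_\pm\Big(u'_\pm(y)\,(\delta c^{I'}_\pm)'(x)-u'_\pm(x)\,(\delta c^I_\pm)'(y)\Big).
\end{equation}
Pair this with test functions $\alpha(x)$ and $\beta(y)$, where $\alpha$ annihilates $V_-$ and $(u|_I)'_+$, while $\beta$ annihilates $V_+$ and $(u|_{I'})'_-$. We find
\begin{equation*}
    \big(c^I_+(m)-c^{I'}_-(m)\big)\pair{\Gamma_+}{\alpha\otimes\beta}=0 .
\end{equation*}
Choose linear forms $\alpha_0$ on $V_+$ and $\beta_0$ on $V_-$ with $\pair{\Gamma_+}{\alpha_0\otimes\beta_0}\ne0$. By \eqref{equ:dimension}, their kernels contain nonzero vectors. When $(u|_I)'_+$ and $(u|_{I'})'_-$ are close to these vectors, we can take $\alpha$ and $\beta$ inducing forms close to $\alpha_0$ and $\beta_0$. By Lemma~\ref{lem:free}, this happens for a nonempty open set of $m$. Hence the polynomials $c^I_+$ and $c^{I'}_-$ agree on their common domain.

With a third arc we get $c^I_+=c^{I'}_-=c^{I''}_+=c^I_-$ for $m$ supported away from all three. As $I'$ and $I''$ can be arbitrarily short, $L^1$-continuity shows that $c_+^I=c_-^I$. Call this polynomial $c^I$. Any two of the $c^I$ agree on their common domain, as one sees by passing to subarcs with disjoint closures. Finitely many of the sets $(\Omega\setminus\bar I)^{s-2}$ cover $\Omega^{s-2}$, so the kernels of the $c^I$ glue to a bounded kernel. It defines a polynomial $c$ of degree $s-2$ on $\Cc(\Omega)$.

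Equation \eqref{equ:closed} now reads $u'(y)(\delta c)'(x)=u'(x)(\delta c)'(y)$. So $(\delta c(m))'|_I$ is a multiple of $u'|_I$ whenever $m$ is supported away from $\bar I\cup\bar I'$ and $u|_{I'}\ne0$. As $I'$ varies, such $m$ are $L^1$-dense in $\Cc(\Omega\setminus\bar I)$. Therefore $c$ is aligned, and by induction it is a polynomial in $h$ and the $\mu_j$. Let $\Psi$ be its primitive with respect to $h$ which vanishes for $h=0$. Since $\delta h=u$ and $\delta\mu_j$ is locally constant, we have $(\delta\Psi)'=cu'$. Thus $\Phi-\Psi$ falls under the case treated at the beginning.
\end{proof}

\begin{proposition}\label{prop:solution}
Let $\varphi$ be a solution of \eqref{equ:main}. If $q=0$, then $\varphi$ agrees on $\Omega^{(s)}$ with the kernel of a polynomial in $\mu$ and $h$. If $q\ge1$, then $\varphi=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:finite}, for each $x\in J$ the polynomial
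\begin{equation*}
    \Phi_x(m)=\int\varphi(x;y)\,m(y_1)\cdots m(y_s)\,dy,\qquad m\in\Cc(\Omega),
\end{equation*}
has a bounded kernel. We check that it is aligned, assuming as we may that $s\ge1$. Let $\bar I\subset\Omega$ and $\Omega'=\Omega\setminus\bar I$. Let $U\subset\ker P(D)$ be spanned by the functions $z\mapsto\varphi(x;z,y)$ on $I$, for $x\in J$ and $y\in\Omega'^{(s-1)}$. It is also spanned by the functions $\xi_x(m)=\delta\Phi_x(m)|_I$, for $x\in J$ and $m\in\Cc(\Omega')$.

Consider \eqref{equ:main} as a function of one variable $z\in I$, the other $s$ points lying in $\Omega'$. The term with source $z$ belongs to $V$. In the remaining terms, the operators which do not act on $z$ contribute elements of $U$. Integrating against $m$ in the other $s$ points, we get $[u|_I,\xi_x(m)]\in U+V$. By Lemma~\ref{lem:growth}, $\Phi_x$ is aligned, and Lemma~\ref{lem:aligned} gives
\begin{equation*}
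    \Phi_x=p(x;h,\mu_1,\mu_2,\dots).
\end{equation*}
This settles the case $q=0$.

Let $q\ge1$. The coefficients of the polynomial $p$ are smooth in $x$, since by Lemma~\ref{lem:free} they are fixed linear combinations of finitely many values $\Phi_x(m)$. As $G$ is of class $\mathrm C^2$, we also see that $\varphi$ extends to a $\mathrm C^1$ function on $J\times\Omega^s$. Integrating \eqref{equ:main} against $m(y_0)\cdots m(y_s)$ therefore gives
\begin{equation*}
    \sum_{i=1}^q\big(u(x_i)\partial_{x_i}-w_iu'(x_i)\big)p=-\pair{m}{[u,\delta\Phi_x(m)]}
    =\sum_{j=1}^q\frac{\partial p}{\partial\mu_j}\int_{\Omega_j}u'Au\,dx .
\end{equation*}
Since $\sigma$ is even, $u'Au$ is the derivative of a quadratic form in $u,u',\dots,u^{(2k-1)}$. Each integral on the right is thus a quadratic form in $(u|_{J_1},\dots,u|_{J_q})$, whereas the left side is linear in these variables. By Lemma~\ref{lem:free} they can be varied freely while $h$ and the $\mu_j$ stay fixed. So both sides vanish. Taking $u|_{J_1}=e^{\pm\lambda_0x}$ and $u|_{J_i}=0$ for $i>1$, we get $\partial_{x_1}p=\pm w_1\lambda_0\,p$ with both signs. Hence $p=0$.
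\end{proof}

\begin{theorem}\label{thm:integrals}
Let $A$ be a differential inertia operator with constant coefficients, of order at least four. Then every continuous polynomial first integral of $X_A$ on $\VectSstar$ is a polynomial in $\mu$ and $h$. In particular, this holds for the $H^k$ metric for every $k\ge2$.
\end{theorem}

\begin{proof}
Since $X_A$ is homogeneous, we may assume that the first integral $F$ is homogeneous of degree $d\ge1$. Let $f$ be its kernel. By \eqref{equ:weak}, we have $\pair{m}{[u,\delta F(m)]}=0$. Polarization gives
\begin{equation}\label{equ:polar}
    \sum_{j=0}^d\Big\langle\sum_{l\ne j}L^1_{G*m_j}[y_l]\,f(\hat y_j),\ \bigotimes_{l\ne j}m_l\Big\rangle=0,
    \qquad m_0,\dots,m_d\in\CS .
\end{equation}

Let $\Omega$ be the complement of a short closed arc. Taking the $m_j$ with disjoint supports in $\Omega$, we see that $f$ solves \eqref{equ:main} with $q=0$ and $s=d$. By Proposition~\ref{prop:solution}, $f$ agrees on $\Omega^{(d)}$ with the kernel of a polynomial $p(\mu,h)$, homogeneous of degree $d$ in $m$. Two such sets $\Omega$ contain a common arc, so $p$ does not depend on $\Omega$, by Lemma~\ref{lem:free}. After subtracting $p(\mu,h)$ from $F$, we may assume that $f$ vanishes on $(\Circle)^{(d)}$. We have to show that $f=0$.

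Suppose not, and choose a point of the support of $f$ with the largest possible number of distinct coordinates. Among their values, $q\ge1$ occur with multiplicities $e_1,\dots,e_q\ge2$, and $s\geq0$ occur once. Surround the multiple values by arcs $J_1,\dots,J_q$ with disjoint closures, so short that the simple values lie in the complement $\Omega$ of these closures. On the open set
\begin{equation*}
    J_1^{e_1}\times\dots\times J_q^{e_q}\times\Omega^{(s)}
\end{equation*}
write the coordinates of the $i$-th block as $x_i,\,x_i+t_{i2},\dots,x_i+t_{ie_i}$. The restriction of $f$ to this set is nonzero, and by maximality it is supported in $\{t=0\}$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_q)$, where $\alpha_i$ refers to the $i$-th block, define a distribution on $J\times\Omega^{(s)}$, symmetric in $y$, by
\begin{equation*}
    \pair{\varphi_\alpha}{\chi}=\pair{f}{\chi(x,y)\,t^\alpha}.
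\end{equation*}
Since $f$ has finite order, it annihilates the test functions which vanish to sufficiently high order on its support \cite[Theorem 2.3.3]{Hor83}. So only finitely many $\varphi_\alpha$ are nonzero and, by Taylor's formula, at least one is. Choose $\varphi_\alpha\ne0$ with $|\alpha|$ maximal. Then $f$ annihilates the test functions which are $O(|t|^{|\alpha|+1})$.

In \eqref{equ:polar}, take $e_i$ of the functions supported in $J_i$ for each $i$, and the other $s+1$ with disjoint supports in $\Omega$. If $m_j$ is supported in some $J_i$, the term of index $j$ vanishes. Indeed $e_i\ge2$, so this term tests $f$ only at points with at least $q+s+1$ distinct coordinates. What remains is the equation
\begin{equation}\label{equ:blocks}
    \sum_{j=0}^s\Big(\sum_{i=1}^q\mathcal L_i(G_{y_j})+\sum_{l\ne j}L^1_{G_{y_j}}[y_l]\Big)f(x,t;\hat y_j)=0,
\end{equation}
where $\mathcal L_i(v)$ is the sum of the operators $L^1_v$ over the $e_i$ original variables of the $i$-th block. The transpose of $\mathcal L_i(v)$ is
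\begin{equation*}
    -v(x_i)\partial_{x_i}-2v'(x_i)-\sum_{b=2}^{e_i}\Big(\big(v(x_i+t_{ib})-v(x_i)\big)\partial_{t_{ib}}+2v'(x_i+t_{ib})\Big).
\end{equation*}
It sends $\chi t^\alpha$ to
\begin{equation*}
    -\big(v(x_i)\partial_{x_i}\chi+(2e_i+|\alpha_i|)\,v'(x_i)\chi\big)t^\alpha+O(|t|^{|\alpha|+1}).
\end{equation*}
The operator acting here on $\chi$ is the transpose of $L^{w_i}_v[x_i]$, with $w_i=2e_i+|\alpha_i|-1>0$. Testing \eqref{equ:blocks} against $\chi t^\alpha$, we conclude that $\varphi_\alpha$ solves \eqref{equ:main} with these weights. Since $q\ge1$, Proposition~\ref{prop:solution} gives $\varphi_\alpha=0$, which is a contradiction.
\end{proof}

\begin{remark}
The condition on the order is sharp. For $A=a+bD^2$, the cubic function of Example~\ref{exa:cubic} is a first integral. At $u=\cos x+\cos2x$ it takes the value $\frac{3\pi}4(a-b)\ne0$, while $\mu^3$ and $\mu h$ vanish there.
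\end{remark}

\begin{corollary}\label{cor:consequences}
Let $A$ be as in Theorem~\ref{thm:integrals}.
\begin{enumerate}
\item If $F$ is a smooth first integral of $X_A$ near $0$, each term of its Taylor series at $0$ is a polynomial in $\mu$ and $h$. If $F$ is analytic at $0$, that is, equal near $0$ to the sum of this series, then near $0$ it is a function of $\mu$ and $h$.
\item There is no continuous skew-symmetric operator $K$ on $\CS$, cocycle or not, such that $X_A=K\delta f$ with $f$ regular near $0$.
\item For each $\kappa\in\R$, every continuous polynomial first integral of the Euler equation $m_t=X_A(m)+\kappa u_{xxx}$ of the Virasoro group is a polynomial in $\mu$ and $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Expanding $dF(\tau m)X_A(m)=0$ in powers of $\tau$ shows that each Taylor term is a first integral.

(2) By skew-symmetry, $f$ would be a first integral. Its cubic Taylor term would be $f_3=\alpha\mu^3+\beta\mu h$, and $X_A=K\delta f_3$. On the hyperplane $\mu=0$, the field $X_A(m)=\beta h(m)K1$ would then take its values in a line. But for $u=\cos nx$, $n\geq1$, it is a nonzero multiple of $\sin2nx$.

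(3) The part of highest degree of a first integral is a first integral of $X_A$, and hence a polynomial in $\mu$ and $h$. Both $\mu$ and $h$ are preserved for every $\kappa$, so we can subtract this part and use induction on the degree.
\end{proof}

\section{Conclusion}

Among the differential inertia operators with constant coefficients, only those of order zero or two admit a first integral analytic at the origin and independent of the momentum and the energy. They give the Burgers and Camassa-Holm type equations, which are the cases singled out in \cite{CK06,Kol07}. For all the others no such integral exists, whether it is sought through a second Poisson structure, a Lax pair or in any other way. This applies to the $H^k$ metrics of \cite{CK03} and to the operators $(1-D^2)^k$ of \cite{MZ09} for $k\geq2$, and to the periodic version of the fifth order equation of \cite{HH03}. Some hypothesis at $m=0$ is necessary, because the Casimir function $\int\sqrt m\,dx$ is preserved on the set $m>0$ for every $A$. We make no claim about first integrals defined only away from the origin, or about smooth ones which are flat there.

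For modified Lie-Poisson structures the classification is complete. Variable coefficients and nonlocal operators add nothing to the family $a+bD^2+c\mu$ of \cite{CH93,KLM08} except changes of variable, and the cocycles which occur are those equivalent to $aD+bD^3$ with $a\ne bn^2$ for all $n\ge1$. In particular, no Sobolev metric of non-integer order is bi-Hamiltonian in this sense. Our determination of the first integrals does not extend to those metrics, since it relies on the finite dimension of the space $V$.

\end{document}
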